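\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wR}{\widehat R}
\newcommand{\oR}{\overline R}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\Tr}{Tr}

\title{Content ideals with a prescribed Dedekind--Mertens number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Content ideal, Dedekind--Mertens number, polarized Dedekind--Mertens number, Dilworth number}
\subjclass[2020]{Primary 13A15; Secondary 13B25, 13H15}

\begin{document}

\begin{abstract}
Over an arbitrary Noetherian local ring we determine which ideals are contents of polynomials of Dedekind--Mertens number at most $k$, for every $k$ beyond a sharp threshold. This gives a converse to the Dedekind--Mertens lemma with an additive constant, which is optimal for every ring of dimension at least two. We also show that polarization can raise the Dedekind--Mertens number by an arbitrary amount.
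\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. The coefficients of a polynomial $f\in R[t]$ generate its \emph{content ideal} $c(f)$. The inclusion $c(fg)\subseteq c(f)c(g)$ can be strict, but by the lemma of Dedekind and Mertens the formula
\begin{equation}\label{DM}
c(fg)\,c(f)^{k-1}=c(f)^k\,c(g)\qquad\text{for all } f\in R[t]
\end{equation}
holds with $k=\deg g+1$. Heinzer and Huneke \cite{HH2} call the least positive $k$ satisfying \eqref{DM} the \emph{Dedekind--Mertens number} $\mu_R(g)$. The \emph{polarized} number $\tmu_R(g)$ of Corso, Heinzer and Huneke \cite{CHH} is the least positive $k$ such that
\begin{equation}\label{PDM}
\sum_{i=1}^k c(f_ig)\prod_{j\ne i}c(f_j)=c(f_1)\cdots c(f_k)\,c(g)
\qquad\text{for all } f_1,\dots,f_k\in R[t].
\end{equation}
Either formula, once valid for $k$, is valid for $k+1$. If $R$ is local, $g\neq0$, and $\mu(-)$ denotes the minimal number of generators, then
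\[
\mu_R(g)\le\tmu_R(g)\le\mu(c(g))
\]
by \cite[Theorem 2.1]{HH2} and \cite[Theorem 2.5]{CHH}. See \cite{Ru} for a variant involving extension rings, and \cite{ES} for power series.

The converse problem is to bound the number of generators of $c(g)$ when $\mu_R(g)=k$ is given. For $k=1$ this is Tsang's question on Gaussian polynomials, answered for Noetherian domains in \cite{GV,HH1} and for all domains in \cite{LR}. For general $k$, the main theorem of \cite{CHH} gives $\mu(c(g))\le k$, provided that $R$ is a universally catenary, analytically unramified Noetherian local ring with $\dim R/\p\ge k$ for every minimal prime $\p$. That paper has one-dimensional examples in which the conclusion fails, and in which two polynomials with the same content have different Dedekind--Mertens numbers. It asks what happens when its hypotheses are relaxed \cite[Remarks 4.3 and 5.6]{CHH}, and whether $\mu_R(g)$ and $\tmu_R(g)$ always agree.

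The strongest converse one can ask for is a description of all the ideals that occur as $c(g)$ with $\mu_R(g)\le k$. To state ours, let $(R,\m)$ be any Noetherian local ring, with completion $\wR$. Let $H$ be the largest ideal of $\wR$ whose dimension as a module is at most one. For an ideal $I$ of $R$ put
\[
\mu^*(I)=\mu\bigl((I\wR+H)/H\bigr),\qquad
d(R)=\sup\{\mu(\fa): \fa\subseteq H\text{ an ideal of }\wR\}.
\]
The number $d(R)$ is the Dilworth number of $H$, in the terminology of \cite{Wa}. It is finite, and it equals the multiplicity of $H$ if $R$ has positive depth (Remark~\ref{dfinite}). Finally, put $\beta(k)=\binom{k}{\lfloor k/2\rfloor}$.

\begin{theorem}\label{main}
Let $I$ be an ideal of a Noetherian local ring $R$, and let $k$ be a positive integer with $\beta(k)>d(R)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $I=c(g)$ for some $g\in R[t]$ with $\mu_R(g)\le k$;
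\item[(b)] $I=c(g)$ for some $g\in R[t]$ with $\tmu_R(g)\le k$;
\item[(c)] $\mu^*(I)\le k$.
\end{enumerate}
The implications {\rm(b)}$\Rightarrow${\rm(a)}$\Rightarrow${\rm(c)} hold for every $k\ge1$.
\end{theorem}

The threshold is exact: for every $k$ there is a ring with $d(R)=\beta(k)$ in which (c) does not imply (a) (Example~\ref{exact}). Let $\kappa(R)$ be the least positive $k$ with $\beta(k)>d(R)$. Since $2^k/(k+1)\le\beta(k)\le 2^k$, it is asymptotic to $\log_2 d(R)$ as $d(R)$ grows. For every ideal $I$, the theorem gives
\[
\mu^*(I)\le\min_{c(g)=I}\mu_R(g)\le\max\{\mu^*(I),\kappa(R)\}.
\]
In terms of the ordinary number of generators we obtain the following.

\begin{theorem}\label{gap}
Let $R$ be a Noetherian local ring. Every $g\in R[t]$ satisfies
\[
\mu(c(g))\le\mu_R(g)+d(R).
\]
If $\dim R\ge2$, then for each $k\ge\max\{\dim R,\kappa(R)\}$ equality holds for some $g$ with $\mu_R(g)=k$.
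\end{theorem}

When $k\ge2$, the hypotheses of \cite{CHH} force $H=0$, so their theorem is contained in the case $d(R)=0$. For analytically unramified rings of dimension one and multiplicity $e\ge2$, we show that the optimal constant is $e-2$ (Theorem~\ref{dimone}). The question on polarization has a negative answer.

\begin{theorem}\label{polar}
For every $k\ge1$ there are a complete one-dimensional Noetherian local domain $R$ and a polynomial $g\in R[t]$ with $\mu_R(g)=2$ and $\tmu_R(g)>k$.
\end{theorem}

Our proofs begin, as in \cite{CHH}, by dualizing. A failure of \eqref{PDM} becomes a nonzero solution, in polynomials in $k$ variables, of a system of linear equations. In Section~2 we realize such a solution over $\wR/H$ whenever $\mu^*(c(g))>k$. Section~3 contains the main new ingredient, a Dedekind--Mertens lemma in which generators lying in $H$ do not count toward the exponent. We attach these generators to the iterates of $t^2+t$. The corresponding unknowns must then vanish on so many hypersurfaces that each is zero or has rank at least $\beta(k)$, while membership in $H$ bounds its rank by $d(R)$. Section~4 combines the two bounds, Section~5 shows that the threshold is sharp, and Section~6 treats dimension one.

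\section{Bounding the Dedekind--Mertens number from below}

In this section and the next, $(R,\m,K)$ is a Noetherian local ring. A bar denotes reduction modulo $\m$, and linear maps act on polynomials coefficientwise.

Fix $g\in R[t]$ with content $I$, and fix $f_1,\dots,f_k\in R[t]$. Put
\[
J=c(f_1)\cdots c(f_k),\qquad B=\sum_{i=1}^k c(f_ig)\prod_{j\ne i}c(f_j)\subseteq IJ .
\]
For an $R$-linear map $\phi\colon IJ\to K$ and $z\in I$, put
\[
\Phi_z=\phi\bigl(z f_1(t_1)\cdots f_k(t_k)\bigr)\in K[t_1,\dots,t_k].
\]

\begin{lemma}\label{dual}
Write $g=\sum_a z_a\gamma_a$, where the $z_a$ generate $I$ and $\gamma_a\in R[t]$. Then $\phi=0$ if and only if every $\Phi_{z_a}$ is zero, and $\phi(B)=0$ if and only if
\begin{equation}\label{system}
\sum_a\overline{\gamma}_a(t_i)\,\Phi_{z_a}=0\qquad\text{for } i=1,\dots,k .
\end{equation}
Moreover, $B=IJ$ if and only if no nonzero $\phi$ vanishes on $B$.
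\end{lemma}

\begin{proof}
The coefficients of $f_1(t_1)\cdots f_k(t_k)$ generate $J$. Those of $g(t_i)f_1(t_1)\cdots f_k(t_k)$ generate the $i$th summand of $B$, and $\phi$ sends this polynomial to the left side of \eqref{system}. The last assertion is Nakayama's lemma.
\end{proof}

\begin{remark}\label{change}
We use three stability properties of $\mu_R(g)$ and $\tmu_R(g)$; compare \cite[Remark 2.3 and Proposition 4.1]{CHH}.
\begin{enumerate}
\item They do not increase in a homomorphic image of $R$, since polynomials can be lifted.
\item They are unchanged by completion. Formulas \eqref{DM} and \eqref{PDM} descend by faithful flatness. They ascend by Krull's intersection theorem, after approximating polynomials over $\wR$ by polynomials over $R$.
\item They are unchanged, as is $I=c(g)$, if we add to $g$ a polynomial with coefficients in $\m I$. Indeed, $B+\m IJ$ does not change.
\end{enumerate}
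\end{remark}

\begin{remark}\label{det}
If $\gamma_1,\dots,\gamma_r\in K[t]$ are linearly independent, then $\det(\gamma_a(t_i))_{1\le i,a\le r}\ne0$. This follows by induction on $r$, expanding along the last row.
\end{remark}

The proof in \cite{CHH} uses $k$ parameters in a high power of $\m$, together with the Artin--Rees lemma. We use the same device, but a Kronecker substitution makes two parameters sufficient.

\begin{lemma}\label{pair}
Assume that $R$ is complete. Let $M\neq0$ be a finitely generated module with $\dim R/\p\ge2$ for all $\p\in\operatorname{Ass}M$, and let $z_1,\dots,z_m$ be minimal generators of $M$. There are $x,y\in\m$ such that, for every $N\ge 0$, the elements $z_ax^{N-l}y^l$ with $1\le a\le m$ and $0\le l\le N$ minimally generate $(x,y)^NM$.
\end{lemma}

\begin{proof}
By Cohen's structure theorem we may assume that $R$ is regular. Primary decomposition embeds $M$ in a finite direct sum of modules $M'$, each having a single associated prime $\p\in\operatorname{Ass}M$.

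For one such $M'$, let $C$ be the quotient of $R$ by a maximal regular sequence in the annihilator of $M'$. Then $C$ is Gorenstein of dimension $\dim R/\p\ge2$, and $C_\p$ is Artinian Gorenstein. Hence $M'_\p$ embeds in a finite free $C_\p$-module. Clearing denominators gives a map $M'\to C^r$ that is injective at $\p$. It is injective because $\operatorname{Ass}M'=\{\p\}$. Thus $M$ is a submodule of a finitely generated module $E$ of depth at least two.

By Artin--Rees, $\m^nE\cap M\subseteq\m M$ for some $n\ge1$. Choose an $E$-regular sequence $x,y$ in $\m^n$. Regular sequences are quasi-regular \cite[Theorem 16.2]{Mat}. So a relation $\sum_l x^{N-l}y^lu_l=0$ with $u_l\in M$ forces $u_l\in(x,y)E\cap M\subseteq\m M$ for every $l$. This is the assertion.
\end{proof}

\begin{theorem}\label{lower}
Every $g\in R[t]$ satisfies $\mu^*(c(g))\le\mu_R(g)$.
\end{theorem}

\begin{proof}
We may assume $H\neq\wR$. By the maximality of $H$, all associated primes of $\wR/H$ have dimension at least two. By Remark~\ref{change} we may replace $R$ by $\wR/H$. It then suffices to show that \eqref{DM} fails if $I=c(g)$ has $m>k$ minimal generators $z_1,\dots,z_m$.

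Write $g=\sum z_a\gamma_a$. The coefficients of $g$ span $I/\m I$, so $\overline\gamma_1,\dots,\overline\gamma_m$ are linearly independent. Let $D_a$ be the minor obtained by deleting column $a$ from the $k\times(k+1)$ matrix $(\overline\gamma_a(t_i))_{i\le k,\,a\le k+1}$. Put
\[
T_a=(-1)^aD_a\prod_{i<j}(t_i-t_j)\quad(a\le k+1),\qquad T_a=0\quad(a>k+1).
\]
Each $T_a$ is symmetric in $t_1,\dots,t_k$, and $T_{k+1}\ne0$ by Remark~\ref{det}. Also $\sum_a\overline\gamma_a(t_i)T_a=0$ for each $i$, because a determinant with a repeated row vanishes.

Let $n$ bound the degrees of the $T_a$ in each variable. Put $l_i=(k+1)^i$ for $0\le i\le n$, and $N=l_n$. Take $x,y$ from Lemma~\ref{pair} with $M=I$, and set
\[
f=\sum_{i=0}^n x^{N-l_i}y^{l_i}\,t^i .
\]
By uniqueness of expansions in base $k+1$, a sum $l=l_{i_1}+\dots+l_{i_k}$ determines $i_1,\dots,i_k$ up to order. We may therefore define a linear map $(x,y)^{kN}I\to K$ on minimal generators as follows. For $l$ of this form, send $z_ax^{kN-l}y^l$ to the coefficient of $t_1^{i_1}\cdots t_k^{i_k}$ in $T_a$. Send the other generators to zero.

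Let $\phi$ be the restriction of this map to $c(f)^kI$. With $f_1=\dots=f_k=f$ we have $\Phi_{z_a}=T_a$. Lemma~\ref{dual} now gives $c(fg)c(f)^{k-1}\ne c(f)^kc(g)$.
\end{proof}

\section{Lowering the polarized Dedekind--Mertens number}

Fix $k\ge1$ and put $j=\lfloor k/2\rfloor$. The \emph{rank} of $P\in K[t_1,\dots,t_k]$ is the least $r$ for which there is an expression
\[
P=\sum_{l=1}^r P_l'(t_1,\dots,t_j)\,P_l''(t_{j+1},\dots,t_k).
\]
The following estimate is an instance of the set-pair method that goes back to Bollob\'as \cite{Bo}. The same binomial coefficient is a known lower bound for the ranks of determinants and antisymmetric functions; see \cite{HGJ,WHL}. Let $\Omega$ be an algebraic closure of a rational function field $K(u_1,\dots,u_k)$.

\begin{lemma}\label{rank}
Let $p,q\in K[t]$ be nonconstant and let $P\in K[t_1,\dots,t_k]$ be nonzero. Suppose that $P$ vanishes at every $\tau\in\Omega^k$ for which $p(\tau_a)=q(\tau_b)$ for some $a\le j<b$. Then $P$ has rank at least $\beta(k)$.
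\end{lemma}

\begin{proof}
Choose $\xi_i,\eta_i\in\Omega$ with $p(\xi_i)=q(\eta_i)=u_i$. Consider the square matrix, indexed by the $j$-element subsets $S,S'$ of $\{1,\dots,k\}$, with entries
\[
P\bigl((\xi_i)_{i\in S},(\eta_i)_{i\notin S'}\bigr),
\]
where each list is in increasing order of $i$. The rank of this matrix is at most the rank of $P$.

If $S\ne S'$, some $i$ lies in $S$ but not in $S'$, and the entry is zero by hypothesis. If $S=S'$, the $k$ arguments generate a field containing $u_1,\dots,u_k$. They are thus algebraically independent over $K$, and the entry is nonzero. So the matrix has rank $\binom kj$.
\end{proof}

Define monic polynomials $\rho_i$ of degree $2^i$ by
\[
\rho_0=t,\qquad \rho_{i+1}=\rho_i^2+\rho_i .
\]

\begin{theorem}\label{upper}
Let $I=(z_0,\dots,z_{s-1},w_0,\dots,w_{k-1})$ be an ideal of $R$, where $s\ge0$. Assume that $\mu(z_i\fa)<\beta(k)$ for every $i$ and every ideal $\fa$ of $R$. Then
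\[
g=\sum_{i=0}^{s-1}z_i\,\rho_i+\sum_{l=0}^{k-1}w_l\,\rho_s^{\,l}
\]
has $c(g)=I$ and $\tmu_R(g)\le k$.
\end{theorem}

\begin{proof}
The polynomials multiplying the generators are monic of distinct degrees. Comparing coefficients from the top degree downward gives $c(g)=I$.

Let $f_1,\dots,f_k\in R[t]$, and let $\phi\colon IJ\to K$ vanish on $B$, in the notation of Lemma~\ref{dual}. We must show that $\phi=0$. The system \eqref{system} reads
\begin{equation}\label{tower}
\sum_{i=0}^{s-1}\rho_i(t_a)\,\Phi_{z_i}+\sum_{l=0}^{k-1}\rho_s(t_a)^l\,\Phi_{w_l}=0\qquad(1\le a\le k).
\end{equation}

We first check that each $\Phi_{z_i}$ has rank less than $\beta(k)$. The ideal $z_ic(f_1)\cdots c(f_j)$ has generators $y_1,\dots,y_r$ with $r<\beta(k)$. Write
\[
z_if_1(t_1)\cdots f_j(t_j)=\sum_{l=1}^r y_lA_l,\qquad A_l\in R[t_1,\dots,t_j].
\]
Then
\[
\Phi_{z_i}=\sum_{l=1}^r\overline{A}_l\cdot\phi\bigl(y_lf_{j+1}(t_{j+1})\cdots f_k(t_k)\bigr),
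\]
which has rank at most $r$.

Next we prove $\Phi_{z_i}=0$ by induction on $i$. Assume that $\Phi_{z_h}=0$ for $h<i$. Let $\tau\in\Omega^k$ satisfy $\rho_i(\tau_a)=-1-\rho_i(\tau_b)$ for some $a\le j<b$. The polynomial $t^2+t$ is invariant under $t\mapsto-1-t$, so $\rho_h(\tau_a)=\rho_h(\tau_b)$ for all $h>i$. Subtracting the $b$th equation of \eqref{tower} from the $a$th and evaluating at $\tau$ leaves
\[
\bigl(2\rho_i(\tau_a)+1\bigr)\,\Phi_{z_i}(\tau)=0 .
\]
Thus
\[
P=\Phi_{z_i}\prod_{a\le j}\bigl(2\rho_i(t_a)+1\bigr)
\]
satisfies the vanishing hypothesis of Lemma~\ref{rank}, with $p=\rho_i$ and $q=-1-\rho_i$. The extra factor involves only $t_1,\dots,t_j$, so $P$ has rank less than $\beta(k)$. Hence $P=0$. The extra factor is nonzero in every characteristic, and so $\Phi_{z_i}=0$.

What remains of \eqref{tower} is a Vandermonde system in the distinct elements $\rho_s(t_1),\dots,\rho_s(t_k)$. Therefore every $\Phi_{w_l}$ is zero, and $\phi=0$.
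\end{proof}

\section{Generators of a content ideal}

\begin{remark}\label{dfinite}
To see that $d(R)$ is finite, choose $x\in\m\wR$ such that $H/xH$ has finite length. On subquotients $M$ of $H$, the function $\chi(M)=\ell(M/xM)-\ell(0:_Mx)$ is additive and nonnegative. So for $\fa\subseteq H$,
\[
\mu(\fa)\le\ell(\fa/x\fa)=\chi(\fa)+\ell(0:_\fa x)\le\chi(H)+\ell(0:_Hx)=\ell(H/xH).
\]
If $R$ has positive depth, every nonzero $\fa\subseteq H$ is a one-dimensional Cohen--Macaulay module, so $\mu(\fa)\le e(\fa)\le e(H)$. Since $\mu(\m^nH)=e(H)$ for large $n$, we get $d(R)=e(H)$, where $e(0)=0$. In particular, if $R$ is analytically unramified of positive dimension, then $d(R)$ is the sum of the multiplicities of the one-dimensional components of $\wR$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking all the $f_i$ equal gives (b)$\Rightarrow$(a), and Theorem~\ref{lower} gives (a)$\Rightarrow$(c). Neither step restricts $k$.

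Assume (c). Then $I\wR$ is generated by $k$ elements $w_0,\dots,w_{k-1}$ together with generators $z_0,\dots,z_{s-1}$ of $I\wR\cap H$. For each ideal $\fa$ of $\wR$ we have $z_i\fa\subseteq H$, so $\mu(z_i\fa)\le d(R)<\beta(k)$. Theorem~\ref{upper} provides $G\in\wR[t]$ with $c(G)=I\wR$ and $\tmu_{\wR}(G)\le k$.

Since $I\wR=I+\m I\wR$, there is a polynomial $g$ with coefficients in $I$ that is congruent to $G$ modulo $\m I\wR$. By Remark~\ref{change} and faithful flatness, $c(g)=I$ and $\tmu_R(g)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
For $I=c(g)$, Theorem~\ref{lower} gives
\[
\mu(I)\le\mu^*(I)+\mu(I\wR\cap H)\le\mu_R(g)+d(R).
\]

Now let $\dim R\ge2$ and $k\ge\max\{\dim R,\kappa(R)\}$. Put $\n=\m\wR$ and $A=\wR/H$, so that $\dim A=\dim R$. Choose $\fa\subseteq H$ with $\mu(\fa)=d(R)$. Choose $n$ so large that $\fa\cap\n^n\subseteq\n\fa$ and $\mu(\n^nA)\ge k$.

Start with a parameter ideal of $\wR$ contained in $\n^n$. Its image in $A$ needs at most $k$ generators. Adjoin generators of $\n^n$ to it one at a time. Each step raises the number of generators of the image by at most one, so we reach an $\n$-primary ideal $Q\subseteq\n^n$ with $\mu(QA)=k$.

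The ideal $Q+\fa$ is $\n$-primary, hence equal to $I\wR$ for an ideal $I$ of $R$, and $\mu^*(I)=k$. Moreover,
\[
\fa\cap\n(Q+\fa)=\n\fa+(\fa\cap\n Q)=\n\fa .
\]
So $\fa/\n\fa$ embeds in the kernel of the surjection $I\wR/\n I\wR\to QA/\n QA$. This gives $\mu(I)\ge k+d(R)$. By Theorem~\ref{main}, some $g$ with content $I$ has $\mu_R(g)=k$.
\end{proof}

\begin{remark}
If $\dim R\le1$, then $H=\wR$ and $\mu^*$ vanishes. Taking $Q=\n^n$ in the argument above shows that the largest value of $\mu(c(g))-\mu_R(g)$ lies between $d(R)-\kappa(R)$ and $d(R)-1$.
\end{remark}

\begin{remark}
We have $H=0$ if $R$ has depth at least two, or if $R$ is an excellent domain of dimension at least two. For these rings $\mu_R(g)=\tmu_R(g)=\mu(c(g))$ for all $g\neq 0$. In particular, localizing at $(x,y)$ shows that every polynomial over $K[x,y]$ with content $(x,y)^3$ has Dedekind--Mertens number $4$. This was asked in \cite[Remark 5.6]{CHH}.

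For general domains the constant can be any positive integer $d$. Lech \cite{Le} proved that a complete Noetherian local ring of positive depth containing a field is the completion of a Noetherian local domain. Apply this to $K[\![x,y,z]\!]/(xz,y^dz)$, where $H=(z)$ has multiplicity $d$. The result is a two-dimensional local domain over which the maximum of $\mu(c(g))-\mu_R(g)$ is exactly $d$.
\end{remark}

\section{Examples at the threshold}

The first example shows that the hypothesis $\beta(k)>d(R)$ in Theorem~\ref{main} cannot be relaxed for any $k$.

\begin{example}\label{exact}
Let $K$ be a field of characteristic two, let $k\ge1$, and put
\[
R=K[\![x_0,\dots,x_k,y]\!]\big/x_0\,(x_0,x_1^2,\dots,x_k^2,y),\qquad I=(x_0,\dots,x_k)R .
\]
Then $d(R)=\beta(k)$ and $\mu^*(I)=k$, but $\mu_R(g)>k$ for every $g$ with content $I$.
\end{example}

\begin{proof}
The ring $R/x_0R$ is regular of dimension $k+1\ge2$, and $x_0R$ is isomorphic to $C=K[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$. So $H=x_0R$ and $\mu^*(I)=k$.

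It is known that the Dilworth number of $C$ is $\beta(k)$; compare \cite{Wa}. Indeed, a Gr\"obner basis shows that each ideal of $C$ has generators whose leading monomials are squarefree and pairwise incomparable. By Sperner's theorem there are at most $\beta(k)$ of them. The power $(x_1,\dots,x_k)^{\lfloor k/2\rfloor}C$ attains this number.

If $c(g)=I$, then $c(g^2)\subseteq(x_0^2,\dots,x_k^2)R$ because the characteristic is two. This ideal does not contain $x_0\cdots x_k\in I^{k+1}$. Hence \eqref{DM} fails for $f=g$.
\end{proof}

The threshold remains asymptotically exact among complete domains.

\begin{example}
Let $K$ have characteristic two, let $e=2^{k+1}$, and let $R=K+s^eK[\![s]\!]$, so that $d(R)=e$. Let $I$ be generated by the elements $s^{e+2^a}$ with $0\le a\le k$. Then $\mu^*(I)=0$, but $\mu_R(g)>k$ for every $g$ with content $I$.
\end{example}

\begin{proof}
The product $s^{(k+1)e+e-1}$ of the generators lies in $I^{k+1}$. The ideal $c(g^2)I^{k-1}$ is contained in the ideal generated by the monomials $s^{(k+1)e+n}$ in which $n$ is a sum of $k$ powers of two. No such $n$ equals $e-1$, and $R$ has no element of order strictly between $0$ and $e$. So \eqref{DM} fails for $f=g$.
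\end{proof}

A threshold of order $\log d(R)$ is needed in every characteristic.

\begin{example}\label{exterior}
Let $K$ be any field, and let $R$ be the even part of the exterior algebra over $K$ on $\xi_0,\dots,\xi_k,\eta_0,\dots,\eta_k$. This is a commutative Artinian local ring with $d(R)\le\ell(R)=2^{2k+1}$. The ideal $I=(\xi_0\eta_0,\dots,\xi_0\eta_k)$ has $\mu^*(I)=0$, but $\mu_R(g)>k$ for every $g$ with content $I$.
\end{example}

\begin{proof}
Write $g=\xi_0\gamma$, where $\gamma=\sum_a\eta_a\gamma_a$ and the $\gamma_a\in R[t]$ are linearly independent modulo $\m$. For $N>\deg\gamma$ put $f=\sum_{i=1}^k t^{iN}\xi_i\gamma$. Since $\gamma^2=0$, we have $fg=0$. On the other hand, $c(f)^kc(g)$ contains the coefficients of
\[
\prod_{i=0}^k\xi_i\gamma(t_i)=\pm\,\xi_0\cdots\xi_k\,\eta_0\cdots\eta_k\,\det(\overline\gamma_a(t_i)),
\]
which is nonzero by Remark~\ref{det}.
\end{proof}

\section{One-dimensional results}

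Both results of this section use the following lemma. It combines a Kronecker substitution with an observation of Flanders \cite{Fl} on spaces of matrices of bounded rank.

\begin{lemma}\label{flanders}
Let $T\colon V\times W_1\times W_2\to K$ be a trilinear form on finite-dimensional vector spaces over a field $K$. Let $v_1,\dots,v_m$ be a basis of $V$, let $N>\max\{1,\dim W_1\}$, and put $G=\sum_a v_at^{N^a}$. Suppose that $F_1\in W_1[t]$ and $F_2\in W_2[t]$ satisfy
\[
T(G,F_1,w_2)=0=T(G,w_1,F_2)\qquad\text{for all } w_1\in W_1,\ w_2\in W_2 .
\]
Then $T(v,F_1,F_2)=0$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $M_a$ be the matrix of $T(v_a,-,-)$, and let $r$ be the rank of $\sum x_aM_a$ for indeterminates $x_a$. The minors of this matrix have degree less than $N$, so no nonzero minor is killed by the substitution $x_a\mapsto t^{N^a}$. Hence $M=\sum t^{N^a}M_a$ has rank $r$. For a further indeterminate $\epsilon$, the matrix $M+\epsilon M_a$ has rank at most $r$.

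Choose bases over $K(t)$ in which $M=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$. Consider the $(r+1)$-minors of $M+\epsilon M_a$ that contain the first $r$ rows and columns. Their coefficients of $\epsilon$ are the entries of the lower right block of $M_a$, so this block is zero. In other words, $M_a$ pairs the left and right kernels of $M$ to zero. These kernels contain $F_1$ and $F_2$.
\end{proof}

\begin{theorem}\label{dimone}
Let $(R,\m,K)$ be an analytically unramified Noetherian local ring of dimension one and multiplicity $e\ge2$. There is a polynomial $g$ with $\mu(c(g))=e$ and $\mu_R(g)=\tmu_R(g)=2$. The maximum of $\mu(c(g))-\mu_R(g)$ over all $g\in R[t]$ is $e-2$.
\end{theorem}

\begin{proof}
Every ideal of $R$ needs at most $e$ generators, by Remark~\ref{dfinite}. Also $\mu_R(g)=1$ forces $c(g)$ to be principal, by the case $k=1$ of the theorem of \cite{CHH} quoted in the introduction. So it suffices to find $g$ with $\mu(c(g))=e$ and $\tmu_R(g)\le2$.

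The normalization $\oR$ is a finitely generated $R$-module and a product of semilocal principal ideal domains. As $\m\oR$ is generated by a regular element, the $K$-algebra $A=\oR/\m\oR$ has dimension $e(\oR)=e$, where $\oR$ is viewed as an $R$-module. Choose a regular element $u\in R$ with $I=u\oR\subseteq R$, and choose minimal generators $v_1,\dots,v_e$ of $\oR$ over $R$. Put
\[
G=\sum_a v_at^{(e+1)^a},\qquad g=uG .
\]
Then $c(g)=I$ and $\mu(I)=e$.

Given $f_1,f_2\in R[t]$, write $f_i=b_iF_i$, where $b_i\in\oR$ and $F_i\in\oR[t]$ has unit content. This can be done in each factor of $\oR$ separately. Then $IJ=ub_1b_2\oR$. Let $\phi\colon IJ\to K$ vanish on $B$. The map $x\mapsto\phi(ub_1b_2x)$ induces a linear form $\psi$ on $A$.

Let $W_i\subseteq A$ be spanned by the images of the coefficients of $F_i$, and put $T(v,w_1,w_2)=\psi(vw_1w_2)$ for $v\in A$ and $w_i\in W_i$. The condition $\phi(B)=0$ is the hypothesis of Lemma~\ref{flanders} for the images of $G,F_1,F_2$. Hence $\psi(vF_1F_2)=0$ for all $v\in A$. Since $F_1F_2$ has unit content, $\psi=0$, and so $\phi=0$.
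\end{proof}

For Theorem~\ref{polar} we also need a classical fact about pencils of polynomials; see \cite[\S2]{Re}.

\begin{lemma}\label{squares}
Let $P_0,P_1$ be polynomials in $t$ over an algebraically closed field of characteristic zero. If $P_0+\alpha P_1$ is a square for four distinct scalars $\alpha$, then $P_0$ and $P_1$ are linearly dependent.
\end{lemma}

\begin{proof}
Suppose not. The greatest common divisor of $P_0$ and $P_1$ is that of two of the squares, and so is a square. After dividing by it, we may assume that the four squares are pairwise coprime. Let $n$ and $n'$ be their largest and smallest degrees. At least three of them have degree $n$.

Up to a nonzero scalar, any two of the squares have the same nonzero Wronskian, so its degree is at most $n+n'-1$. It is divisible by all four square roots, so its degree is at least $(3n+n')/2\ge n+n'$. This is a contradiction.
\end{proof}

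\begin{proof}[Proof of Theorem~\ref{polar}]
Take indeterminates $y_{ja}$ for $1\le j\le k$ and $0\le a\le k$, and put
\[
L=\mathbb C(y_{ja}),\qquad K=\mathbb C(y_{ja}^4),\qquad R=K+XL[\![X]\!].
\]
The ring $R$ is a domain that is module-finite over $K[\![X]\!]$, and $\m=XL[\![X]\!]$. Let $\Tr$ be the trace of $L/K$.

Define $\iota_j\colon K^{k+1}\to L$ by sending the standard basis to $y_{j0},\dots,y_{jk}$. The monomials $y_{1a_1}\cdots y_{ka_k}$ are linearly independent over $K$. So the map
\[
w_1\otimes\dots\otimes w_k\mapsto\iota_1(w_1)\cdots\iota_k(w_k)
\]
identifies $(K^{k+1})^{\otimes k}$ with their span $\Pi\subseteq L$. Let $U$ be the kernel of the natural map $\Pi\to\bigwedge^kK^{k+1}$, and let $V\subseteq L$ be the orthogonal complement of $U$ under the trace form. This form is nondegenerate. Hence $V^\perp=U$, and there is a linear surjection $\pi\colon V\to K^{k+1}$ with
\begin{equation}\label{trace}
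\Tr\bigl(v\,\iota_1(w_1)\cdots\iota_k(w_k)\bigr)=\det(\pi v,w_1,\dots,w_k).
\end{equation}
Choose a basis $v_a$ of $V$ and an integer $N>[L:K]$. Put $G=\sum v_at^{N^a}$, $g=XG$ and $I=c(g)$.

We first show that $\tmu_R(g)>k$. Take $f_j=X\iota_j(\pi G)$, and let $\phi\colon IJ\to K$ be the trace of the coefficient of $X^{k+1}$. This map is $R$-linear because $IJ\subseteq X^{k+1}L[\![X]\!]$. By \eqref{trace},
\[
\phi\bigl(g(t_0)f_1(t_1)\cdots f_k(t_k)\bigr)=\det\bigl(\pi G(t_0),\pi G(t_1),\dots,\pi G(t_k)\bigr).
\]
The coefficients of $\pi G$ span $K^{k+1}$, so this determinant is nonzero by Remark~\ref{det}. It vanishes when $t_0=t_i$ with $i\geq1$. Thus $\phi\ne0$ and $\phi(B)=0$, as required. In particular $\mu_R(g)\ne1$, since \eqref{DM} and \eqref{PDM} coincide for the exponent $1$.

It remains to prove \eqref{DM} with exponent $2$. Let $f\ne0$, and write $f\equiv X^nF$ modulo $X^{n+1}$, with $0\ne F\in L[t]$. Let $W$ be the $K$-span of the coefficients of $F$. We have $\m c(f)^2I=X^{2n+2}L[\![X]\!]$. So taking the coefficient of $X^{2n+1}$ identifies $c(f)^2I/\m c(f)^2I$ with the $K$-span $VW^2$ of the products $vww'$.

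Suppose that a nonzero linear form $\phi$ on $VW^2$ vanishes on the image of $c(fg)c(f)$. Write $\phi(x)=\Tr(\lambda x)$ with $0\ne\lambda\in L$. Then
\begin{equation}\label{kernel}
\Tr(\lambda GFw)=0\qquad\text{for all } w\in W .
\end{equation}
Lemma~\ref{flanders}, applied to $T(v,w,w')=\Tr(\lambda vww')$, shows that the coefficients of $P=\lambda F^2$ lie in $V^\perp=U\subseteq\Pi$.

Fix one of the variables $y=y_{ja}$. Let $\sigma$ be the automorphism of $L/K$ that multiplies $y$ by $i=\sqrt{-1}$ and fixes the other variables. Since $P\in\Pi[t]$, we have $P=P_0+yP_1$ with $P_0$ and $P_1$ fixed by $\sigma$. The four conjugates $\sigma^r(P)=P_0+i^ryP_1$ are squares over an algebraic closure of $L$. By Lemma~\ref{squares}, $\sigma(P)$ is a scalar multiple of $P$.

Write $F=bF_0$ with $b\in L$ and $F_0$ monic. Then $\sigma(F_0)^2=F_0^2$, so $\sigma(F_0)=F_0$. These automorphisms generate the Galois group of $L/K$. Hence $F_0\in K[t]$ and $W=Kb$. Now \eqref{kernel} gives $F_0\Tr(\lambda b^2G)=0$, so $\phi$ vanishes on $b^2V=VW^2$. This contradiction shows that $\mu_R(g)=2$.
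\end{proof}

\begin{remark}
Two questions are left open. Examples~\ref{exact} and~\ref{exterior} show that $\mu^*(I)$ alone does not decide condition (a) of Theorem~\ref{main} when $\beta(k)\le d(R)$. Is there a useful description of the content ideals in that range? Also, Example~\ref{exact} has characteristic two. In other characteristics our results place the best threshold for $k$ asymptotically between $\frac12\log_2d(R)$ and $\log_2d(R)$. What is the correct constant?
\end{remark}

\end{document}
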